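# A short proof of the theorem on prime rings with PI rings of constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kharchenko, Keller and Rodríguez-Romo proved the following. Let a finite-dimensional restricted differential Lie algebra with quasi-Frobenius inner part act on a prime ring $R$. If the ring of constants is PI, then $R$ is GPI. If the ring of constants is also semiprime, then $R$ is PI. We give a shorter proof. The constants needed for the first assertion come from one triangular system of equations. For the second, we show directly that the symmetric Martindale quotient ring of $R$ is simple.

## 1. Introduction

Let $R$ be a prime ring of characteristic $p>0$, not necessarily with $1$. Let $Q$ be its symmetric Martindale quotient ring and $C$ its extended centroid. A derivation of $Q$ is *$R$-continuous* if it maps some nonzero ideal of $R$ into $R$.

Throughout, $L$ is a finite-dimensional $C$-space of $R$-continuous derivations of $Q$, closed under commutators and $p$th powers. The derivations need not vanish on $C$. For $X\subseteq Q$, let $X^L$ be the set of elements of $X$ killed by $L$. Put
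$$K=\{a\in Q:\operatorname{ad}a\in L\}.$$
The *inner part* of $L$ is the $C$-subalgebra $B$ generated by $K$.

A ring is *PI* if it satisfies a multilinear identity $f(X_1,\dots,X_n)$ over $\mathbb Z$ in which $X_1\cdots X_n$ has coefficient $1$. The ring $R$ is *GPI* if some nonzero element of the free product $Q*_CC\langle X_1,X_2,\dots\rangle$ vanishes identically on $R$.

**Theorem** ([KKR, Theorems 7.1 and 8.1]). *Suppose that $B$ is quasi-Frobenius, that is, self-injective, and that $R^L$ is PI.*

*(a) The ring $R$ is GPI.*

*(b) If $R^L$ is semiprime, then $\dim_CQ<\infty$. In particular, $R$ is PI.*

### Previous work

Constants of outer actions were studied in [Kh82], centralizers of finite-dimensional subalgebras in [Kh81, Ko], and actions with quasi-Frobenius inner part in [Kh96]. The only earlier proof of the Theorem that I know is the original one.

For (a), that proof treats inner and outer derivations separately. It forms a quotient of a ring of differential operators and proves, using a theorem of Baer, that the quotient is a Frobenius algebra over $C^L$. It then finds an operator by counting dimensions of annihilators, and composes it with operators attached to dual one-sided ideals of $B$.

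For (b), it embeds $R$ in a full ring $\mathcal E$ of linear transformations and identifies $\mathcal E$ with a Martindale quotient ring. It extends the identities and derivations to $\mathcal E$ and factors out the transformations of small rank. It then needs Rosenberg's description of the centre of this factor ring, and the theorem of [Kh96] characterizing semiprimeness of $R^L$.

### What is new

The contribution of this note is the proof.

* Part (a) keeps the original outline: substitute constants into the identity, then remove the derivations. The construction of constants is now a single step, Lemma 2, which handles inner and outer derivations together. It needs no quotient algebra, change of ground field or dimension count.
* Part (b) has a different proof. One idempotent argument shows that $Q$ is simple. This replaces the whole analysis of $\mathcal E$, Rosenberg's theorem and the semiprimeness criterion.

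Part (a) uses only basic properties of quotient rings. Part (b) also uses two classical theorems, neither of which involves derivations. The second is used in [KKR] as well.

**Rowen's theorem** [Ro]. *Every nonzero ideal of a semiprime PI ring contains a nonzero central element of the ring.*

No identity element is needed here: for a ring $A$ without one, adjoin $1$ and factor out the annihilator of $A$.

**Amitsur's theorem**, for simple rings ([Am]; see also [Ma]). *A simple ring with $1$ that satisfies a nonzero generalized polynomial identity is finite-dimensional over its centre.*

Sections 2–4 prove the Theorem. Section 5 recovers the two supplementary theorems of [KKR]. The appendix proves a classical independence lemma that [KKR] quotes without proof. No result of [KKR] or [Kh96] is assumed.

## 2. Notation

Tensor products are over $C$, and operators are written on the left.

The space $K$ contains $C$, and $K/C$ embeds in $L$. Since $K$ is closed under commutators and $p$th powers, $B$ is spanned by the ordered monomials in a basis of $K$ with exponents less than $p$. Hence $\dim_CB<\infty$. The formula $[\delta,\operatorname{ad}a]=\operatorname{ad}\delta(a)$ shows that $B$ is $L$-stable.

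Choose a basis $\partial_1,\dots,\partial_m$ of $L$ modulo $\operatorname{ad}K$, where $m=0$ is allowed. Put
$$\Lambda=\{0,\dots,p-1\}^m,\qquad \omega=(p-1,\dots,p-1).$$
For $\alpha\in\Lambda$, put $\partial^\alpha=\partial_1^{\alpha_1}\cdots\partial_m^{\alpha_m}$, a monomial of degree $|\alpha|=\sum\alpha_i$.

A tensor $t=\sum a_i\otimes b_i\in Q\otimes Q$ acts on $Q$ by $t(x)=\sum a_ixb_i$. For $a,b\in Q$ we write $atb=\sum aa_i\otimes b_ib$.

**Lemma 1** (Kharchenko [Kh78]; proved in the appendix). *Let $t_\alpha\in Q\otimes Q$ for $\alpha\in\Lambda$. If $\sum_\alpha t_\alpha(\partial^\alpha x)=0$ for all $x$ in a nonzero ideal of $R$, then every $t_\alpha$ is zero.*

In particular, we may identify tensors with the operators they define. Their composition is given by $(a\otimes b)\circ t=atb$.

Call an additive map $T:Q\to Q$ *continuous* if for every nonzero ideal $I$ of $R$ there is a nonzero ideal $J$ with $T(J)\subseteq I$. Sums and composites of continuous maps are continuous. Left multiplication by $q\in Q$ is continuous, since $qJ\subseteq R$ implies $qJI\subseteq I$, and similarly on the right. Each $\delta\in L$ is continuous, since $\delta(J)\subseteq R$ implies $\delta((I\cap J)^2)\subseteq I$.

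## 3. Linear identities of the constants

Call $t\in B\otimes B$ a *Casimir tensor* if $bt=tb$ for all $b\in B$. Equivalently, all values of $t$ commute with $B$.

The next proof uses the top-coefficient functional, an idea of Berkson [Be] that also appears in [KKR]. Here the functional takes values in $B\otimes B$ instead of a field.

**Lemma 2.** *For every Casimir tensor $t$ there is an operator $T=\sum_{\alpha\in\Lambda}t_\alpha\partial^\alpha$, with $t_\alpha\in B\otimes B$, such that $t_\omega=t$ and $T(Q)\subseteq Q^L$.*

*Proof.* Regard $E=B\otimes B$ as a ring of operators, and put $\Phi=\sum_\alpha E\partial^\alpha$. By Lemma 1, the coefficients of $T=\sum t_\alpha\partial^\alpha\in\Phi$ are unique. So $\tau(T)=t_\omega$ defines a left $E$-linear map $\Phi\to E$.

We have
$$[\partial_i,E]\subseteq E,\qquad [\partial_i,\partial_j],\ \partial_i^p\in L\subseteq E+\sum_kE\partial_k.$$
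Straightening products with these relations, by induction on the number of factors $\partial_i$, shows that $\Phi$ is a ring. It also shows that for $u\in E$, up to terms of degree less than $|\alpha|+|\beta|$, the product $\partial^\alpha u\partial^\beta$ equals $u\partial^{\alpha+\beta}$ if $\alpha+\beta\in\Lambda$, and equals zero otherwise. Hence
$$\tau(\partial^\alpha T)=t_{\omega-\alpha}+\sum_{|\beta|>|\omega-\alpha|}\tau(\partial^\alpha t_\beta\partial^\beta).$$
This system is triangular. Solving it in order of decreasing degree shows that
$$T\longmapsto\big(\tau(\partial^\alpha T)\big)_{\alpha\in\Lambda}\quad\text{is a bijection }\Phi\to E^\Lambda. \tag{1}$$

Choose $T$ with $\tau(T)=t$ and $\tau(\partial^\alpha T)=0$ for all $\alpha\ne0$. Since $t$ is Casimir, $(a\otimes b)\circ t=abt$ for $a,b\in B$. Therefore every $S=\sum s_\alpha\partial^\alpha\in\Phi$ satisfies
$$\tau(ST)=s_0\circ t=s_0(1)\,t=S(1)\,t.$$
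Take $S=\partial^\alpha\delta$ with $\delta\in L$. Since $\delta(1)=0$, we get $\tau(\partial^\alpha\delta T)=0$ for all $\alpha$. By (1), $\delta T=0$. ∎

**Lemma 3.** *Let $I$ be a nonzero ideal of $R$. If $M\in Q\otimes Q$ vanishes on $I^L$, then $M\circ t=0$ for every Casimir tensor $t$.*

*Proof.* The operator $T$ of Lemma 2 is continuous, so $T(J)\subseteq I^L$ for some nonzero ideal $J$. Thus $\sum_\alpha(M\circ t_\alpha)\partial^\alpha$ vanishes on $J$. Lemma 1 gives $M\circ t_\omega=0$. ∎

The quasi-Frobenius hypothesis enters only through the next lemma.

**Lemma 4.** *Suppose that $B$ is quasi-Frobenius. Let $q\in Q$, and let $W$ be a $C$-subspace of $Q$. If $qt\in W\otimes Q$ for every Casimir tensor $t$, then $q\in W$.*

*Proof.* Since ${}_BB$ is injective, its dual $B^*=\operatorname{Hom}_C(B,C)$ is a projective right module. So there is an embedding of right modules $g=(g_1,\dots,g_k):B^*\to B^k$.

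Let $(b_i)$ and $(b_i^*)$ be dual bases of $B$ and $B^*$. For $b\in B$ we have $\sum bb_i\otimes b_i^*=\sum b_i\otimes b_i^*b$, because both sides represent $x\mapsto bx$ in $B\otimes B^*=\operatorname{End}_C(B)$. Hence each $\sum_i b_i\otimes g_j(b_i^*)$ is a Casimir tensor.

The hypothesis now gives $\sum_i qb_i\otimes g(b_i^*)\in W\otimes Q^k$. The vectors $g(b_i^*)$ are linearly independent, so every $qb_i$ lies in $W$. Thus $q\in qB\subseteq W$. ∎

We need two consequences. The second is a double centralizer property of the kind studied in [Kh81, Ko, Kh96].

**Corollary 5.** *Suppose that $B$ is quasi-Frobenius, and let $q\in Q$.*

*(i) If $qI^L=0$ for a nonzero ideal $I$ of $R$, then $q=0$.*

*(ii) If $q$ commutes with $R^L$, then $q\in B$.*

*Proof.* Let $t$ be any Casimir tensor. In (i), Lemma 3 gives $qt=0$. In (ii), it gives $qt=tq\in B\otimes Q$. Apply Lemma 4 with $W=0$ and $W=B$, respectively. ∎

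## 4. Proof of the Theorem

### Part (a)

Let $f(X_1,\dots,X_n)$ be a multilinear identity of $R^L$ in which $X_1\cdots X_n$ has coefficient $1$. When all arguments but one are fixed in $Q$, the function $f$ of the remaining argument is given by a tensor in $Q\otimes Q$. We may therefore apply Lemma 3 to each argument in turn. It follows that, for any Casimir tensors $t_1,\dots,t_n$,
$$f\big(t_1(X_1),\dots,t_n(X_n)\big) \tag{2}$$
vanishes identically on $Q$.

If $0\ne q\in Q$, Lemma 4 gives a Casimir tensor $t$ with $qt\neq0$. By Lemma 1, $q\,t(x)\ne0$ for some $x$. Starting from $q=1$ and repeating, we find $t_i$ and $x_i$ with
$$t_1(x_1)\cdots t_n(x_n)\ne0. \tag{3}$$
The free product is graded by words in the variables. The component of (2) belonging to $X_1\cdots X_n$ is $t_1(X_1)\cdots t_n(X_n)$, which is nonzero by (3). So (2) is a nonzero generalized identity of $Q$, and hence of $R$. ∎

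### Part (b)

Put $A=R^L$, and let $Z$ be the centre of $A$. By Corollary 5(ii), $Z\subseteq B$. We claim that
$$1\in CI\quad\text{for every nonzero ideal $I$ of $R$}, \tag{4}$$
where $CI$ is the $C$-span of $I$.

The $C$-span $H$ of $I\cap Z$ lies in $B$. It is therefore a finite-dimensional commutative algebra, possibly without $1$. Choose an idempotent $e\in H$, possibly zero, with $\dim eH$ maximal. Then the finite-dimensional algebra $(1-e)H$ has no nonzero idempotent, so it is nil.

Write $e=\sum c_iz_i$ with $c_i\in C$ and $z_i\in I\cap Z$. Then $e$ commutes with $A$. It is also a constant, because
$$e=e^p=\sum c_i^pz_i^p.$$
Choose a nonzero ideal $J$ of $R$ with $(1-e)J\subseteq I$. Then $N=(1-e)J^L$ is an ideal of $A$ contained in $I$.

Every element of $N\cap Z$ lies in $(1-e)H$, so it is nilpotent. A semiprime ring has no nonzero central nilpotent element, so $N\cap Z=0$. Rowen's theorem gives $N=0$, and Corollary 5(i) gives $e=1$. This proves (4).

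Every nonzero ideal of $Q$ meets $R$ in a nonzero ideal, and so contains $1$ by (4). Thus $Q$ is simple. It satisfies the nonzero generalized identity (2), so Amitsur's theorem gives $\dim_CQ<\infty$. Hence $R$ satisfies the standard identity of degree $\dim_CQ+1$. ∎

## 5. The supplementary theorems

This section is not needed for the Theorem. We now drop the assumption that $B$ is quasi-Frobenius. Lemmas 1–3 remain valid, and (2) still vanishes on $Q$.

Following [KKR], let $B_r$ be the sum of the right ideals $\rho$ of $B$ that are isomorphic to the dual of a left ideal $\lambda$. As in Lemma 4, dual bases of $\lambda$ and $\rho$ give a Casimir tensor $\sum a_k\otimes a_k^*$.

**Proposition 6** ([KKR, Theorem 7.3]). *If $R^L$ satisfies a multilinear identity of degree $n$ and $B_r^n\ne0$, then $R$ is GPI.*

*Proof.* Choose such right ideals $\rho_i$, with Casimir tensors $t_i$, and elements $c_i\in\rho_i$ with $c_n\cdots c_1\ne0$. If $q\in Q$ and $c_iq\ne0$, then $t_iq\ne0$, so $t_i(x)q\ne0$ for some $x$. The values of $t_i$ commute with $B$. Descending induction on $i$ therefore gives elements $x_j$ with
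$$c_i\cdots c_1\,t_{i+1}(x_{i+1})\cdots t_n(x_n)\ne0.$$
For $i=0$ this is (3). ∎

The next statement contains [KKR, Theorem 8.7].

**Proposition 7.** *Let $B=B_1\oplus\dots\oplus B_s$, where each $B_i$ is an $L$-stable ideal with no proper nonzero $L$-stable ideal, and $(B_i)_r\ne0$. If $R^L$ is PI, then $R$ is PI.*

*Proof.* By Section 4, it suffices to show that the conclusion of Lemma 4 holds and that $R^L$ is semiprime. By hypothesis, each $B_i\otimes B_i$ contains a nonzero Casimir tensor.

Write each Casimir tensor as $t=\sum a_k\otimes a_k'$ with the $a_k'$ linearly independent. Let $V$ be the span of all the resulting $a_k$. For $b\in B$ and $\delta\in L$, we have $bt=tb\in V\otimes B$, and both
$$\sum a_kb\otimes a_k'\qquad\text{and}\qquad[\delta,t]=\sum\big(\delta(a_k)\otimes a_k'+a_k\otimes\delta(a_k')\big)$$
are Casimir. Thus $V$ is an $L$-stable ideal. It meets every $B_i$ nontrivially, so $V=B$. If $qt\in W\otimes Q$ for all Casimir $t$, then $qV\subseteq W$, and so $q\in W$.

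Now let $a\in R^L$ satisfy $aR^La=0$. By Lemma 3, $ata=0$ for all Casimir $t$. Being a constant, $a$ commutes with $B$, and $\{b\in B:ab=0\}$ is an $L$-stable ideal. If $a\ne0$, this ideal meets some $B_i$ trivially. Multiplication by $a$ is then injective on $B_i$, so $ata\ne0$ for every nonzero $t\in B_i\otimes B_i$. This is a contradiction. ∎

## Appendix. Proof of Lemma 1

We use a minimal-relation argument of the type found in [Ma, Kh78]. Let $Q_l$ be the left Martindale quotient ring of $R$. The following facts are basic; see [Kh91, Chapter 1]. Here $I$ is any nonzero ideal of $R$.

* Each $q\in Q_l$ satisfies $Jq\subseteq R$ for some nonzero ideal $J$. It lies in $Q$ exactly when also $qJ'\subseteq R$ for some nonzero ideal $J'$.
* If $a,b\in Q_l$ and $aIb=0$, then $a=0$ or $b=0$.
* Every left $R$-linear map $I\to R$ is right multiplication by an element of $Q_l$.
* The centralizer of $I$ in $Q_l$ is $C$.

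Suppose that $\sum t_\alpha\partial^\alpha$ vanishes on $I$ and that some $t_\alpha\neq0$. Shrink $I$ so that $\partial^\alpha(I)\subseteq R$ for all $\alpha$. Write $t_\alpha=\sum_ja_{\alpha j}\otimes b_j$, with $b_1,\dots,b_d$ linearly independent over $C$.

Let $\mathcal N$ be the left $R$-module of arrays $v=(v_{\alpha j})$ with entries in $R$ such that
$$\sum_{\alpha,j}v_{\alpha j}\,\partial^\alpha(x)\,b_j=0\qquad(x\in I).$$
Multiplying $(a_{\alpha j})$ on the left by a suitable element of $R$ shows that $\mathcal N\ne0$. For $s\in I$, substituting $sx$ for $x$ and using Leibniz's rule shows that $\mathcal N$ is stable under $v\mapsto v*s$, where
$$(v*s)_{\beta j}=\sum_{\alpha\ge\beta}\binom{\alpha}{\beta}v_{\alpha j}\,\partial^{\alpha-\beta}(s). \tag{5}$$
Here $\alpha\geq\beta$ is meant componentwise.

Order the positions $(\alpha,j)$ linearly so that $|\alpha|$ is nondecreasing. Let $(\gamma,k)$ be the earliest position that is the last nonzero position of an array in $\mathcal N$. Let $\mathcal N_0$ consist of the arrays in $\mathcal N$ that vanish after $(\gamma,k)$. By minimality, $v\mapsto v_{\gamma k}$ is injective on $\mathcal N_0$. By (5), if $v\in\mathcal N_0$, then $v*s\in\mathcal N_0$ and $(v*s)_{\gamma k}=v_{\gamma k}s$.

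Thus the entries $v_{\gamma k}$, for $v\in\mathcal N_0$, form a nonzero left ideal $P$ containing the nonzero two-sided ideal $J=PI$. Every entry of $v$ is a left $R$-linear function of $v_{\gamma k}$. So there is an array $q$ over $Q_l$ such that, for $a\in J$, the member of $\mathcal N_0$ with $(\gamma,k)$-entry $a$ is $aq$. We have $q_{\gamma k}=1$, and $q$ vanishes after $(\gamma,k)$. Uniqueness gives $(aq)*s=asq$ for all $a\in J$, whence
$$q*s=sq\qquad(s\in I). \tag{6}$$

For $|\beta|=|\gamma|$, equation (6) says that $q_{\beta j}$ commutes with $I$, so $q_{\beta j}\in C$. If $\gamma=0$, the relations $aq\in\mathcal N$ give $JI\sum_jq_{0j}b_j=0$. Since $q_{0k}=1$, this contradicts the independence of the $b_j$.

Otherwise write $\gamma=\beta+\varepsilon_l$, where $\varepsilon_1,\dots,\varepsilon_m$ are the unit vectors, and put $w=q_{\beta k}$. The $(\beta,k)$-entry of (6) reads
$$sw-ws=\delta(s)\quad(s\in I),\qquad\text{where}\quad\delta=\sum_{i:\ \beta_i<p-1}(\beta_i+1)\,q_{\beta+\varepsilon_i,k}\,\partial_i\in L.$$
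The coefficient of $\partial_l$ is $\gamma_l$, which is nonzero in $C$. Hence $\delta$ is not inner on $Q$.

On the other hand, $ws=sw-\delta(s)\in R$ for all $s$ in a suitable nonzero ideal, so $w\in Q$. The derivation $D=\delta+\operatorname{ad}w$ of $Q$ vanishes on $I$. Given $y\in Q$, choose a nonzero ideal $I'\subseteq I$ with $yI'\subseteq I$. Then $D(y)I'=0$, so $D(y)=0$. Thus $\delta=-\operatorname{ad}w$ is inner, a contradiction. ∎
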